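\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}

\title[Profile decomposition with bounded magnetic field]{A short proof of the profile decomposition with bounded magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The paper gives a short proof of the theorem of Devillanova and Tintarev on the structure of bounded sequences in the Sobolev space of a bounded magnetic field. All centers of concentration are found at once, by ranking the balls of a fixed covering according to their energy. No earlier profile decomposition, cocompactness lemma or Brezis--Lieb lemma is used. Their existence theorem for the nonlinear magnetic Schr\"odinger equation is derived as an application. Two side assertions of the original decomposition are shown to be false and are corrected.
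\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the loss of compactness in the equation
\begin{equation}\label{eq:nls}
-(\nabla+\ii A(x))^2u+V(x)u=|u|^{p-2}u\quad\text{in }\R^N,
\end{equation}
when the magnetic field $B=dA$ is bounded but has no symmetry.

Solutions were found by Esteban and Lions \cite{EL} for a constant field and by Arioli and Szulkin \cite{AS} for a periodic one. In both cases suitable translations, combined with a change of phase, preserve the magnetic energy. Devillanova and Tintarev \cite{DT} defined such \emph{magnetic shifts} for a general bounded field, where they are no longer isometries. Their main theorem writes a subsequence of any bounded sequence $(u_k)$ as a sum of shifted profiles and a remainder that vanishes in $L^p$. They applied it to solve \eqref{eq:nls} when $B$ is small and vanishes at infinity. Schindler and Tintarev \cite{ScT} later used it to find ground states, and noted that it extends to $N=2$.

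The proof in \cite{DT}, the only one we know of, begins by applying to $(|u_k|)$ the profile decomposition in $H^{1,2}(\R^N)$ \cite{Sol,TF}. That result rests on an infinite induction, in which profiles are extracted and subtracted one at a time. The phases are then restored, the remainder is treated by a magnetic cocompactness lemma and a comparison of shifts with nearby centers, and the $L^p$-norm is split by an iterated Brezis--Lieb lemma.

We replace these steps by one estimate. Cover $\R^N$ by balls of equal radius. Outside the $L$ balls where $u_k$ has the most energy, the integral of $|u_k|^p$ is at most $CL^{1-p/2}$. On the balls themselves Rellich's theorem applies. Since the centers are chosen before any profile is defined, nothing has to be subtracted to find them and shifts are never composed. It is therefore irrelevant that the shifts are not isometries and do not form a group. Apart from Rellich's theorem, the proof uses only weak compactness and the Sobolev and diamagnetic inequalities.

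The idea of ranking, and then grouping the positions that stay close, comes from the wavelet decompositions of Jaffard \cite{J} and of Bahouri, Cohen and Koch \cite{BCK}; see also the discrete model in \cite{Tao}. We rank local energies, which are gauge invariant and require no basis. The summation of local Sobolev inequalities is that of Lions \cite[Lemma I.1]{L}. A related approach, through sequences of measures, is due to Mari\c{s} \cite{M}. Thinning a subsequence to make the series of profiles converge is a known device; see \cite{TF,ST,DS}. The shifts and the minimax level are those of \cite{DT}, and the minimax scheme goes back to Benci and Cerami \cite{BC} and Bahri and Li \cite{BaL}.

Section~2 fixes the notation, and Section~3 treats magnetic shifts and their limits. Section~4 contains the ranking argument, from which Section~5 derives the decomposition. Section~6 proves the existence theorem. The Appendix contains two counterexamples.

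The main results are Theorems~\ref{thm:PD} and~\ref{thm:en}. They give all the assertions of Theorems~5.1 and~5.2 of \cite{DT} (we refer to the arXiv version), except two which the Appendix shows to be false. These are the endpoint $p=2$ of \eqref{eq:Lp}, and the uniformity in $k$ of the $H^{1,2}_\loc$-convergence of the series in \eqref{eq:rem}. That series converges in $H^{1,2}_\loc$ for each $k$, and uniformly in $k$ in Lebesgue spaces. Theorem~\ref{thm:ex} contains the existence result \cite[Theorem~6.5]{DT}; Remark~\ref{rem:read} explains how we read it and its variant with nonconstant $V$.

\section{Notation and basic properties}
Throughout, $N\ge2$, $\N=\{0,1,\dots\}$, and $2^*=2N/(N-2)$, with $2^*=\infty$ if $N=2$. For $a\in L^\infty_\loc(\R^N,\R^N)$ and complex-valued $u\in H^{1,2}_\loc(\R^N)$ put
\[
\nabla_au=\nabla u+\ii au,\qquad E_a(u)=\int_{\R^N}|\nabla_au|^2\dd x.
\]
Since $\nabla|u|=\operatorname{Re}(\bar u\nabla_au)/|u|$ where $u\ne0$, and $\nabla|u|=0$ a.e.\ elsewhere, we have the diamagnetic inequality
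\begin{equation}\label{eq:dia}
\bigl|\nabla|u|\bigr|\le|\nabla_au|\quad\text{a.e.}
\end{equation}

We fix $A\in C^1(\R^N,\R^N)$ and assume only that its field is bounded:
\[
B_{jl}=\partial_jA_l-\partial_lA_j,\qquad \|B\|_\infty^2=\sum_{j<l}\|B_{jl}\|_\infty^2<\infty .
\]
The Hilbert space $H^{1,2}_A=H^{1,2}_A(\R^N)$ consists of the functions with finite norm $(E_A(u)+\|u\|_2^2)^{1/2}$. The set $C_0^\infty$ is dense in it \cite[Theorem~7.22]{LL}.

We also fix a \emph{discretization} $\Xi$ of $\R^N$. This is a set containing $0$, whose points have mutual distances bounded away from zero, and such that the balls $B_\rho(z)$, $z\in\Xi$, cover $\R^N$ for some $\rho>0$. For every $R$, the balls $B_R(z)$, $z\in\Xi$, overlap with bounded multiplicity.

\section{Magnetic shifts and energy at infinity}
For $x,y\in\R^N$ write $P_j(t)=(y_1,\dots,y_{j-1},t,x_{j+1},\dots,x_N)$. The phases and the magnetic shifts of \cite{DT} are
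\begin{equation}\label{eq:phi}
\varphi_y(x)=-\sum_{j=1}^N\int_{y_j}^{x_j}A_j(P_j(t))\dd t,\qquad g_yv=e^{\ii\varphi_y}v(\cdot-y).
\end{equation}
With $a_y=(A+\nabla\varphi_y)(\cdot+y)$ we have
\begin{equation}\label{eq:comm}
|g_yv|=|v|(\cdot-y),\qquad \nabla_A(g_yv)=g_y(\nabla_{a_y}v).
\end{equation}

\begin{lemma}\label{lem:gauge}
For all $x,y\in\R^N$, $|a_y(x)|\le\|B\|_\infty|x|$. If $B$ vanishes at infinity, then $a_y\to0$ pointwise as $|y|\to\infty$.
\end{lemma}
\begin{proof}
Differentiation of \eqref{eq:phi}, and the relations $P_1(x_1)=x$ and $P_j(y_j)=P_{j+1}(x_{j+1})$, give respectively
\begin{align*}
\partial_l\varphi_y(x)&=-A_l(P_l(x_l))-\sum_{j<l}\int_{y_j}^{x_j}(\partial_lA_j)(P_j(t))\dd t,\\
A_l(x)&=A_l(P_l(x_l))+\sum_{j<l}\int_{y_j}^{x_j}(\partial_jA_l)(P_j(t))\dd t.
\end{align*}
Thus $(A+\nabla\varphi_y)_l(x)=\sum_{j<l}\int_{y_j}^{x_j}B_{jl}(P_j(t))\dd t$. Both claims follow, the first by the Cauchy--Schwarz inequality.
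\end{proof}

\begin{remark}
Up to the end of Section~5 we use only that $\varphi_y\in C^1$ and $|a_y(x)|\le C(1+|x|)$. The results therefore hold also with the conventions of \cite{DT}, where $A$ has bounded derivatives, $\varphi_y$ may be changed by a constant, and $\varphi_0$ is replaced by $0$. In that case $g_0$ is the identity and $a_0=A$.
\end{remark}

\begin{lemma}\label{lem:limit}
Let $(u_k)$ be bounded in $H^{1,2}_A$, let $y_k\in\R^N$, and put $v_k=g_{y_k}^{-1}u_k$. Then $(v_k)$ is bounded in $H^{1,2}_\loc$. Along a subsequence, $a_{y_k}$ has a weak$^*$ limit $A_\infty$ in $L^\infty_\loc$, and for some $v$ and all $q\in[2,2^*)$,
\[
v_k\wto v\text{ in }H^{1,2}_\loc,\qquad v_k\to v\text{ in }L^q_\loc,\qquad
\nabla_{a_{y_k}}v_k\wto\nabla_{A_\infty}v\text{ in }L^2_\loc .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:comm}, $v_k$ and $\nabla_{a_{y_k}}v_k$ are bounded in $L^2$. The $a_{y_k}$ are uniformly bounded on each ball, so $\nabla v_k$ is bounded in $L^2_\loc$. Weak compactness and Rellich's theorem provide $A_\infty$ and $v$. Finally, $a_{y_k}v_k\wto A_\infty v$ in $L^2_\loc$, because $v_k$ converges strongly there.
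\end{proof}

When $|y_k|\to\infty$, we call $E_{A_\infty}$ the \emph{energy at infinity}. Whenever the locally uniform limit used in \cite{DT} exists, it equals $A_\infty$.

\section{A localization lemma}

\begin{lemma}\label{lem:rank}
Let $(u_k)$ be bounded in $H^{1,2}_A$. Along a subsequence there are points $y_k^{(n)}\in\Xi$, $n\in\N$, such that
\begin{equation}\label{eq:sep}
y_k^{(0)}=0,\qquad |y_k^{(n)}-y_k^{(m)}|\to\infty\quad\text{for }n\ne m,
\end{equation}
and the sets $\Omega_k^M=\bigcup_{n\le M}B_M(y_k^{(n)})$ satisfy
\begin{equation}\label{eq:tight}
\lim_{M\to\infty}\limsup_{k\to\infty}\int_{\R^N\setminus\Omega_k^M}|u_k|^p\dd x=0\quad\text{for all }p\in(2,2^*).
\end{equation}
\end{lemma}
\begin{proof}
The local energies
\[
e_k(z)=\int_{B_\rho(z)}\bigl(|\nabla_Au_k|^2+|u_k|^2\bigr)\dd x
\]
satisfy $\sum_{z\in\Xi}e_k(z)\le C$. Put $z_k^0=0$, and for $j\ge1$ let $z_k^j$ maximize $e_k$ on $\Xi\setminus\{z_k^0,\dots,z_k^{j-1}\}$. Outside $Z=\{z_k^0,\dots,z_k^L\}$ we then have $e_k\le C/L$. By \eqref{eq:dia} and the Sobolev inequality on each ball,
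\begin{equation}\label{eq:key}
\int_{\R^N\setminus\bigcup_{z\in Z}B_\rho(z)}|u_k|^p\dd x\le C\sum_{z\in\Xi\setminus Z}e_k(z)^{p/2}\le CL^{1-p/2}.
\end{equation}

Pass to a diagonal subsequence along which every distance $|z_k^i-z_k^j|$ has a limit in $[0,\infty]$. Call $i$ and $j$ equivalent if this limit is finite. Choose one index in each class, starting with $0$, and let $(y_k^{(0)}),(y_k^{(1)}),\dots$ be the corresponding sequences. If there are only finitely many classes, continue the list with any $y_k^{(n)}\in\Xi$ such that $|y_k^{(n)}|\ge k+\max_{m<n}|y_k^{(m)}|$. Then \eqref{eq:sep} holds. Each $z_k^j$ stays at bounded distance from its representative. Hence, given $L$, for all large $M$ and all $k$ the set $\Omega_k^M$ contains the balls $B_\rho(z_k^j)$, $j\le L$. So \eqref{eq:key} implies \eqref{eq:tight}.
\end{proof}

\section{Profile decomposition}
We write $g_k^{(n)}$ for the magnetic shift determined by $y_k^{(n)}$.

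\begin{theorem}\label{thm:PD}
Let $(u_k)$ be bounded in $H^{1,2}_A(\R^N)$. Along a subsequence there are points $y_k^{(n)}\in\Xi$ satisfying \eqref{eq:sep} and functions $v^{(n)}\in H^{1,2}_\loc(\R^N)$, $n\in\N$, such that $u_k\wto g_0v^{(0)}$ in $H^{1,2}_A$ and
\begin{gather}
(g_k^{(n)})^{-1}u_k\wto v^{(n)}\quad\text{in }H^{1,2}_\loc(\R^N),\label{eq:prof}\\
u_k-\sum_{n=0}^\infty g_k^{(n)}v^{(n)}\to0\quad\text{in }L^p(\R^N)\text{ for all }p\in(2,2^*).\label{eq:rem}
\end{gather}
For any sequence $(y_k)$ in $\R^N$,
\begin{equation}\label{eq:sat}
g_{y_k}^{-1}u_k\wto0\text{ in }H^{1,2}_\loc(\R^N)\quad\text{if }|y_k-y_k^{(n)}|\to\infty\text{ for every }n.
\end{equation}
The series $\sum_n|v^{(n)}|(\cdot-y_k^{(n)})$ converges in $H^{1,2}(\R^N)$, and the series in \eqref{eq:rem} converges in $L^q(\R^N)$ for $2\le q<2^*$, both unconditionally and uniformly in $k$. For each $k$, the latter also converges unconditionally in $H^{1,2}_\loc(\R^N)$.
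\end{theorem}

\begin{theorem}\label{thm:en}
The subsequence in Theorem~\ref{thm:PD} can be chosen so that each $a_{y_k^{(n)}}$ has a weak$^*$ limit $A_\infty^{(n)}$ in $L^\infty_\loc$, and
\begin{gather}
\sum_{n=0}^\infty\|v^{(n)}\|_p^p=\lim_{k\to\infty}\|u_k\|_p^p\quad\text{for all }p\in(2,2^*),\label{eq:Lp}\\
\sum_{n=0}^\infty\|v^{(n)}\|_2^2\le\liminf_{k\to\infty}\|u_k\|_2^2,\qquad
\sum_{n=0}^\infty E_{A_\infty^{(n)}}(v^{(n)})\le\liminf_{k\to\infty}E_A(u_k).\label{eq:en}
\end{gather}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:PD} and~\ref{thm:en}]
\emph{Step 1: profiles and energies.}
Take the points given by Lemma~\ref{lem:rank} and apply Lemma~\ref{lem:limit} to each sequence $(y_k^{(n)})$. Along a diagonal subsequence this defines $v^{(n)}$ and $A_\infty^{(n)}$ and gives \eqref{eq:prof}. The case $n=0$ identifies the weak limit of $u_k$.

For fixed $M$ and large $k$, the balls that form $\Omega_k^M$ are disjoint. Hence \eqref{eq:comm} and Lemma~\ref{lem:limit} give, for $2\le q<2^*$,
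\begin{align*}
\lim_{k\to\infty}\int_{\Omega_k^M}|u_k|^q\dd x&=\sum_{n\le M}\int_{B_M(0)}|v^{(n)}|^q\dd x,\\
\liminf_{k\to\infty}\int_{\Omega_k^M}|\nabla_Au_k|^2\dd x&\ge\sum_{n\le M}\int_{B_M(0)}|\nabla_{A_\infty^{(n)}}v^{(n)}|^2\dd x.
\end{align*}
Letting $M\to\infty$ we obtain \eqref{eq:en} and, by \eqref{eq:tight}, also \eqref{eq:Lp}.

\smallskip
\emph{Step 2: the series.}
Put $h_n=(|v^{(n)}|^2+|\nabla_{A_\infty^{(n)}}v^{(n)}|^2)^{1/2}$, so that $\sum_n\|h_n\|_2^2<\infty$. Choose $R_n$ with $\|h_n\|_{L^2(\R^N\setminus B_{R_n}(0))}\le2^{-n}$. We may assume that, for every $k$,
\begin{itemize}
\item[(a)] the balls $B_{R_n}(y_k^{(n)})$, $n\in\N$, are disjoint;
\item[(b)] $\|g_k^{(n)}v^{(n)}\|_{H^{1,2}(B_n(0))}\le2^{-n}$ for all $n>k$.
\end{itemize}
Indeed, by \eqref{eq:sep} we can pass to a subsequence for which the balls with $n\le k$ are disjoint. The points with $n>k$ can be changed freely, since this affects finitely many terms of each sequence $(y_k^{(n)})_k$. We choose them in turn, each far from the preceding ones. It suffices to check that, for each $n$, infinitely many $y\in\Xi$ satisfy the bound in (b). Both $a_y$ and $A_\infty^{(n)}$ are bounded by $C(1+|x|)$, so $|\nabla_{a_y}v^{(n)}|\le C(1+|x|)h_n$. As $A$ is bounded on $B_n(0)$, \eqref{eq:comm} gives
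\[
\sum_{y\in\Xi}\frac{\|g_yv^{(n)}\|_{H^{1,2}(B_n(0))}^2}{(1+|y|)^2}\le C_n\sum_{y\in\Xi}\int_{B_n(-y)}h_n^2\dd x<\infty .
\]
Since $\sum_{y\in\Xi}(1+|y|)^{-2}=\infty$ for $N\ge2$, there are infinitely many such $y$.

Property (b) gives the convergence in $H^{1,2}_\loc$ for each $k$. Splitting each $h_n$ at $|x|=R_n$ and using (a), we get
\[
\Bigl\|\sum_{n>L}h_n(\cdot-y_k^{(n)})\Bigr\|_2\le\varepsilon_L:=\Bigl(\sum_{n>L}\|h_n\|_2^2\Bigr)^{1/2}+2^{-L},
\]
and $\varepsilon_L\to0$. By \eqref{eq:dia}, every finite subsum of $\sum_{n>L}|v^{(n)}|(\cdot-y_k^{(n)})$ has $H^{1,2}$-norm at most $\varepsilon_L$, hence $L^q$-norm at most $C\varepsilon_L$. It dominates the corresponding subsum of $\sum_{n>L}g_k^{(n)}v^{(n)}$ pointwise. This proves the remaining claims about the two series.

\smallskip
\emph{Step 3: the remainder.}
Let $\chi_M$ be the characteristic function of $B_M(0)$, and put $s_k^M=\sum_{n\le M}g_k^{(n)}(\chi_Mv^{(n)})$. This function vanishes outside $\Omega_k^M$, and $\|u_k-s_k^M\|_{L^p(\Omega_k^M)}\to0$ as $k\to\infty$ by Lemma~\ref{lem:limit}. So \eqref{eq:tight} gives $\lim_M\limsup_k\|u_k-s_k^M\|_p=0$. By Step~2, for $L\le M$,
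\[
\Bigl\|s_k^M-\sum_{n=0}^\infty g_k^{(n)}v^{(n)}\Bigr\|_p\le\sum_{n\le L}\|(1-\chi_M)v^{(n)}\|_p+C\varepsilon_L .
\]
Letting $k$, $M$ and $L$ tend to infinity, in this order, proves \eqref{eq:rem}.

Finally, let $(y_k)$ be as in \eqref{eq:sat}. For fixed $R$ and $M$, the ball $B_R(y_k)$ eventually misses $\Omega_k^M$. By \eqref{eq:tight}, $g_{y_k}^{-1}u_k\to0$ in $L^p_\loc$. This sequence is bounded in $H^{1,2}_\loc$, so \eqref{eq:sat} follows.
\end{proof}

\section{Application: a minimax problem}
Let $p\in(2,2^*)$ and $\lambda>0$. Let $V\in L^\infty(\R^N)$ satisfy $V\ge\lambda$ and $V(x)\to\lambda$ as $|x|\to\infty$. On $H^{1,2}_A$, viewed as a real space, put
\[
J(u)=E_A(u)+\int_{\R^N}V|u|^2\dd x,\qquad I(u)=\frac12J(u)-\frac1p\|u\|_p^p .
\]
The critical points of $I$ are the weak solutions of \eqref{eq:nls}. We write $J_\infty$ and $I_\infty$ for these functionals when $A=0$ and $V=\lambda$.

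We use the following classical facts \cite{BL,GNN,K}, \cite[Chapter~1]{W}. Up to translations, the equation $-\Delta w+\lambda w=w^{p-1}$ has exactly one nonzero solution $w\ge0$ in $H^{1,2}(\R^N)$. It is smooth and positive, and we take it radial. It decays exponentially with its gradient, and it minimizes $J_\infty(u)/\|u\|_p^2$. Put
\[
\mu=\|w\|_p^p=J_\infty(w),\qquad c_\infty=I_\infty(w)=\Bigl(\frac12-\frac1p\Bigr)\mu .
\]
Then, by \eqref{eq:dia},
\begin{equation}\label{eq:sob}
J(u)\ge J_\infty(|u|)\ge\mu^{1-2/p}\|u\|_p^2 .
\end{equation}

In the rest of this section we assume:
\begin{itemize}
\item[\textbf{(A)}] $a_y\to0$ pointwise as $|y|\to\infty$;
\item[\textbf{(B)}] $\displaystyle\|B\|_\infty^2\int|x|^2w^2\dd x+\sup_{y\in\R^N}\int(V(x+y)-\lambda)w^2\dd x\le(2^{1-2/p}-1)\mu$.
\end{itemize}
By Lemma~\ref{lem:gauge}, \textbf{(A)} holds if $B$ vanishes at infinity.

Let $D=\overline{B_R(0)}\times[0,T]$ and $\gamma_0(y,t)=t\,g_yw$, with the phases \eqref{eq:phi}. The map $\gamma_0:D\to H^{1,2}_A$ is continuous by \eqref{eq:comm} and dominated convergence. Define
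\[
\Gamma=\{\gamma\in C(D,H^{1,2}_A):\gamma=\gamma_0\text{ on }\partial D\},\qquad
c_{R,T}=\inf_{\gamma\in\Gamma}\max_D\,I\circ\gamma .
\]
We shall bound $c_{R,T}$ from below by means of
\[
\beta(u)=\int_{\R^N}\frac{x}{1+|x|}|u|^p\dd x,\qquad
\Sigma=\{u\in H^{1,2}_A:\ \beta(u)=0,\ \|u\|_p^p=\mu\}.
\]
If $|y_k|\to\infty$ and $|u_k|(\cdot+y_k)\to f$ in $L^p$, then dominated convergence gives
\begin{equation}\label{eq:bar}
\beta(u_k)\cdot y_k/|y_k|\to\|f\|_p^p .
\end{equation}

\begin{lemma}\label{lem:gap}
We have $\inf_\Sigma I\ge c_\infty$. Equality implies $B=0$ and $V=\lambda$ a.e.
\end{lemma}
\begin{proof}
The inequality follows from \eqref{eq:sob}. In case of equality, take $u_k\in\Sigma$ with $J(u_k)\to\mu$. Apply Theorems~\ref{thm:PD} and~\ref{thm:en}, and put $\theta_n=\|v^{(n)}\|_p^p/\mu$. Then $\sum\theta_n=1$, while $\sum\theta_n^{2/p}\le1$ by \eqref{eq:en}, \eqref{eq:dia} and \eqref{eq:sob}. Hence $\theta_n=1$ for one $n$. For this $n$, the functions $|u_k|(\cdot+y_k^{(n)})$ converge to $|v^{(n)}|$ in $L^p_\loc$ with no loss of norm, hence in $L^p$. Since $\beta(u_k)=0$, \eqref{eq:bar} forces $n=0$.

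The weak limit $u$ of $u_k$ thus satisfies $\|u\|_p^p=\mu$ and $J(u)\le\mu$, so both inequalities in \eqref{eq:sob} are equalities. By the second, $|u|$ solves the equation of $w$ and is a translate of $w$. By the first, $V=\lambda$ and $|\nabla_Au|=|\nabla|u||$ a.e. For $\omega=u/|u|$ we have $|\nabla_Au|^2=|\nabla|u||^2+|u|^2|\nabla_A\omega|^2$, so $\nabla\omega=-\ii A\omega$. Therefore $0=\partial_j\partial_l\omega-\partial_l\partial_j\omega=-\ii B_{jl}\,\omega$, and $B=0$.
\end{proof}

The next lemma is the usual doubling of energy for sign-changing solutions. Our solutions are complex, so we apply the argument to a linear equation with a weight, as in \cite{AH}.

\begin{lemma}\label{lem:double}
No critical point $v$ of $I_\infty$ satisfies $\mu<\|v\|_p^p<2\mu$.
\end{lemma}
\begin{proof}
Multiplying $v$ by a constant of modulus one, we may assume that $\int vw\dd x$ is real and nonnegative. Both $f=\operatorname{Re}v$ and $f=\operatorname{Im}v$ solve $-\Delta f+\lambda f=|v|^{p-2}f$. Testing with $f^\pm$, and using \eqref{eq:sob} and H\"older's inequality, we get
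\[
\mu^{1-2/p}\|f^\pm\|_p^2\le J_\infty(f^\pm)\le\Bigl(\int_{\{\pm f>0\}}|v|^p\dd x\Bigr)^{1-2/p}\|f^\pm\|_p^2 .
\]
If one of the two functions changes sign, this gives $\|v\|_p^p\ge2\mu$. Otherwise the normalization and $w>0$ give $\operatorname{Im}v=0$ and $v\ge0$. Then $v$ is zero or a translate of $w$.
\end{proof}

\begin{lemma}\label{lem:PS}
If $I(u_k)\to c\in(c_\infty,2c_\infty)$ and $I'(u_k)\to0$, then $c$ is a critical value of $I$.
\end{lemma}
\begin{proof}
Since $(\frac12-\frac1p)J(u_k)=I(u_k)-\frac1pI'(u_k)u_k$, the sequence is bounded, and $\|u_k\|_p^p\to\mu c/c_\infty\in(\mu,2\mu)$. Apply Theorems~\ref{thm:PD} and~\ref{thm:en}. The weak limit $u=g_0v^{(0)}$ is a critical point of $I$.

Let $n\ge1$. By \textbf{(A)} and \eqref{eq:en}, $A_\infty^{(n)}=0$ and $v^{(n)}\in H^{1,2}$. For $\psi\in C_0^\infty$, the sequence $g_k^{(n)}\psi$ is bounded in $H^{1,2}_A$, and $\nabla_{a_{y_k^{(n)}}}\psi\to\nabla\psi$ in $L^2$. So \eqref{eq:comm} and Lemma~\ref{lem:limit} give
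\[
I_\infty'(v^{(n)})\psi=\lim_{k\to\infty}I'(u_k)(g_k^{(n)}\psi)=0.
\]

By \eqref{eq:sob}, a nonzero critical point $v$ of $I$ or of $I_\infty$ has $\|v\|_p^p\ge\mu$. By \eqref{eq:Lp}, exactly one profile is therefore nonzero, and by Lemma~\ref{lem:double} it is $v^{(0)}$. Hence $I(u)=(\frac12-\frac1p)\|u\|_p^p=c$.
\end{proof}

\begin{theorem}\label{thm:ex}
Assume \textbf{\textup{(A)}} and \textbf{\textup{(B)}}. For all sufficiently large $R$ and $T$, equation \eqref{eq:nls} has a solution $u\in H^{1,2}_A(\R^N)$ with $I(u)=c_{R,T}\in[c_\infty,2c_\infty]$.
\end{theorem}

We use the general minimax principle \cite[Theorem~2.8]{W} in the following form. Suppose that $c_{R,T}>\max_{\partial D}I\circ\gamma_0$, and let $\sigma_k\in\Gamma$ satisfy $\max_DI\circ\sigma_k\to c_{R,T}$. Then there are $u_k$ with $I(u_k)\to c_{R,T}$, $I'(u_k)\to0$ and $\operatorname{dist}(u_k,\sigma_k(D))\to0$.

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
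Since $w$ is real, $J(g_yw)=\mu+\delta(y)$, where $\delta(y)=\int(|a_y|^2+V(\cdot+y)-\lambda)w^2\dd x$. Hence
\begin{equation}\label{eq:ray}
\max_{t\ge0}I(tg_yw)=c_\infty\bigl(1+\delta(y)/\mu\bigr)^{p/(p-2)} .
\end{equation}
This is at most $2c_\infty$ by Lemma~\ref{lem:gauge} and \textbf{(B)}. It tends to $c_\infty$ as $|y|\to\infty$, by \textbf{(A)} and dominated convergence. Let $T^{p-2}\ge p$. As $\delta\le\mu$, we have $I(Tg_yw)\le0$ for all $y$. By \eqref{eq:bar}, for large $R$ we have $\beta(g_yw)\cdot y>0$ when $|y|=R$.

For $\gamma\in\Gamma$, the map $F=(\beta\circ\gamma,\|\gamma\|_p^p-\mu)$ equals $(t^p\beta(g_yw),(t^p-1)\mu)$ on $\partial D$. The linear homotopy from $F$ to $(y,t-1)$ has no zero on $\partial D$: its last component vanishes only for $t=1$, and then $|y|=R$, so its first component has positive scalar product with $y$. Thus $F$ has degree one, and $\gamma(D)$ meets $\Sigma$. Consequently
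\[
c_\infty\le\inf_\Sigma I\le c_{R,T}\le\max_DI\circ\gamma_0\le2c_\infty .
\]

If $B=0$ and $V=\lambda$ a.e., then $a_y=0$ and $\delta=0$. So $c_{R,T}=c_\infty$, and $g_0w$ is the required solution. Otherwise Lemma~\ref{lem:gap} and \eqref{eq:ray} give $c_{R,T}>c_\infty$ and $\max_{\partial D}I\circ\gamma_0<\inf_\Sigma I$ for large $R$, so the minimax principle applies. If $c_{R,T}<2c_\infty$, we conclude by Lemma~\ref{lem:PS}. If $c_{R,T}=2c_\infty$, we take $\sigma_k=\gamma_0$. Then $u_k$ approaches the compact set $\gamma_0(D)$, and a subsequence converges to the required solution.
\end{proof}

\begin{remark}\label{rem:read}
For $V=\lambda$ this is \cite[Theorem~6.5]{DT}, with the same constant in \textbf{(B)}. We read the class $\Gamma$ of \cite{DT} as the degree argument there requires: the maps take values in $H^{1,2}_A$, they are prescribed on all of $\partial D$, and the phases depend continuously on $y$. For nonconstant $V$, \cite[Theorem~6.6]{DT} is stated without a separate proof, and with $y=0$ in place of the supremum in \textbf{(B)}. The bound on \eqref{eq:ray} needs the supremum, and we do not prove the statement without it.
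\end{remark}

\section*{Appendix: two counterexamples}
Fix a nonzero $\phi\in C_0^\infty(B_1(0))$ with $\phi\ge0$.

\subsection*{Identity \eqref{eq:Lp} fails for $p=2$}
Take $A=0$ and $u_k=k^{-N/2}\phi(\cdot/k)$ for $k\ge1$. All profiles vanish, but $\|u_k\|_2=\|\phi\|_2$.

\subsection*{Convergence in $H^{1,2}_\loc$ cannot be made uniform in $k$}
Let $\Xi=\Z^N$ and $A(x)=\alpha(x_1)\mathbf e_2$, where $\alpha(t)=(1+t^2)^{1/4}-1$. Then $A$ has bounded derivatives, $|\alpha'(t)|\le\frac12|t|^{-1/2}$, and
\[
\varphi_y(x)=-\alpha(y_1)(x_2-y_2),\qquad a_y(x)=(\alpha(x_1+y_1)-\alpha(y_1))\mathbf e_2 .
\]
With $\xi_j=4^j\mathbf e_1$, put
\[
f_k=\sum_{j=1}^k\frac{\phi(\cdot+\xi_j)}{j},\qquad f=\lim_{k\to\infty}f_k\in H^{1,2},\qquad
u_k=\sum_{l=1}^\infty2^{-l}g_{\xi_{2k+l}}f_k .
\]
On the support of $f_k$ we have $|x|\le4^k+1$, hence $|a_{\xi_{2k+l}}|\le1$. So $(u_k)$ is bounded in $H^{1,2}_A$. For fixed $l$, on any given ball, $g_{\xi_{2k+l}}^{-1}u_k=2^{-l}f$ for large $k$.

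Take any subsequence, and any centers and profiles satisfying \eqref{eq:prof} and \eqref{eq:sat}. Fix $l\ge1$. By \eqref{eq:sat} there are $n=n(l)$ and $z\in\Z^N$ such that $y_k^{(n)}=\xi_{2k+l}+z$ for infinitely many $k$. Since $\alpha(t+z_1)-\alpha(t)\to0$ as $t\to\infty$, the profile $v^{(n)}$ is $2^{-l}f(\cdot+z)$ times a constant of modulus one. In particular, the indices $n(l)$ are distinct. As $f$ is real, for these $k$ we have on $B_1(0)$
\[
\bigl|\partial_2(g_k^{(n)}v^{(n)})\bigr|\ge2^{-l}\alpha(4^{2k+l}+z_1)\,f(\cdot-\xi_{2k+l})
=\frac{\alpha(4^{2k+l}+z_1)}{2^l(2k+l)}\,\phi .
\]
The coefficient of $\phi$ tends to infinity with $k$. Thus
\[
\sup_k\|g_k^{(n)}v^{(n)}\|_{H^{1,2}(B_1(0))}=\infty
\]
for infinitely many $n$, which rules out uniform convergence of the series in $H^{1,2}(B_1(0))$.

\end{document}
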